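# Local quadratic bracketing. A proof without chaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central result of Spokoiny's finite sample theory encloses a possibly misspecified log-likelihood between two quadratic processes, with an explicit exponential bound on the error. Its known proofs use chaining on a ball and then a further argument to make the bound uniform in the radius. This note replaces both steps by Markov's inequality for one weighted integral. The only other tools are Jensen's inequality and integration along a segment. The theorem is obtained with its original constants, in every dimension and in both deviation regimes, and the resulting error bound is slightly smaller. The same estimate yields a concentration bound for the quasi maximum likelihood estimator.

## 1. Introduction

Much of likelihood inference rests on replacing the log-likelihood by a quadratic function of the parameter. In Le Cam's theory the replacement is justified in the limit. Spokoiny (2012) justified it for a fixed sample, without assuming that the model is correct or that the observations are independent.

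Let $L(\theta)$, $\theta\in\Theta\subseteq\mathbb R^p$, be a quasi log-likelihood, and let $\mathbb P$ be the actual distribution of the data. Write $L(\theta,\theta^*)=L(\theta)-L(\theta^*)$. The estimator and its target are
$$
\tilde\theta=\arg\max_{\theta\in\Theta}L(\theta),\qquad
\theta^*=\arg\max_{\theta\in\Theta}\mathbb EL(\theta).
$$
The *bracketing theorem* [Spokoiny (2012), Theorem 3.1 with Proposition 3.7] bounds $L(\theta,\theta^*)$ from both sides by quadratic processes in an elliptic neighborhood of $\theta^*$. The finite sample Wilks and Fisher expansions of that paper are derived from it. The difficulty of the theorem lies in a uniform bound for a random field whose gradient has exponential moments at each fixed point.

The note is organized as follows. Section 2 lists the conditions. Section 3 states the theorem, and Sections 3.2 and 3.3 contain its complete proof.

The original proof is in the supplement to Spokoiny (2012), and its steps are restated in the appendix of Belomestny and Spokoiny (2013). It needs a generic chaining theorem, an entropy computation for Euclidean balls, and an extension to processes with quadratic drift, with separate tail bounds in two regimes. Chaining along nets is used in Spokoiny (2017); see also Baraud (2009) and Dirksen (2015). Kuchibhotla (2018), Ostrovskii and Bach (2021) and Spokoiny (2022) obtain more direct finite sample arguments under different assumptions, such as regularity of the sample Hessian, self-concordance, or linearity of the stochastic component. Here the original moment condition is kept. No nets, entropy sums or slicing into shells are needed, and one calculation covers both regimes.

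The ingredients have classical sources. Averaging over segments issuing from a point is the usual proof of Morrey's inequality. Controlling a sample path by one integral goes back to Garsia, Rodemich and Rumsey (1970). The closest analytic result is the inequality of Bednorz (2007), which strengthens one of Talagrand (1990) and bounds the oscillation on a ball by an Orlicz integral of the gradient. Our use of Jensen's inequality is an elementary case of the PAC-Bayesian change of measure [Catoni (2007)]. Shrinking a convex set toward a point is the volume argument of Blum and Kalai (1999), and integrable weights serve as penalties for random fields in Spokoiny (2009). None of these results is invoked below. The contribution is a weighted form of the averaging argument that treats all radii at once and gives the required constants.

Section 4 applies the same estimate to the concentration of $\tilde\theta$. It is not needed for the main theorem.

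## 2. Conditions

Denote by $\zeta(\theta)=L(\theta)-\mathbb EL(\theta)$ the stochastic component. It is assumed differentiable in $\theta$, with a jointly measurable gradient. Fix symmetric positive definite matrices $V_0,D_0$ and constants $\nu_0\ge1$, $\mathtt g>0$. For a given radius $\mathtt r$, set
$$
\Theta_0(\mathtt r)=\{\theta\in\Theta:\|V_0(\theta-\theta^*)\|\le\mathtt r\}.
$$
We use two conditions of Spokoiny (2012), and only at this radius.

**$(ED_1)$** *For all $\theta\in\Theta_0(\mathtt r)$, $\gamma\ne0$ and $|\lambda|\le\mathtt g$,*
$$
\log\mathbb E\exp\Big\{\lambda\,\frac{\gamma^\top\{\nabla\zeta(\theta)-\nabla\zeta(\theta^*)\}}{\omega(\mathtt r)\|V_0\gamma\|}\Big\}\le\frac{\nu_0^2\lambda^2}{2}.
$$

**$(\mathcal L_0)$** *For all $\theta\in\Theta_0(\mathtt r)$,*
$$
\big|\,2\,\mathbb EL(\theta,\theta^*)+\|D_0(\theta-\theta^*)\|^2\big|\le\delta(\mathtt r)\|D_0(\theta-\theta^*)\|^2 .
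$$

As in that paper, $\nabla\mathbb EL(\theta^*)=0$, so $\nabla L(\theta^*)=\nabla\zeta(\theta^*)$. We take $\omega(\mathtt r)>0$. The value $\omega(\mathtt r)=0$ stands for an affine $\zeta$, for which the bracketing error below is zero.

**Remark 2.1.** Spokoiny writes $\Theta_0(\mathtt r)$ both as the full ellipsoid and as its intersection with $\Theta$. We allow it to be any convex set of this form. Some geometric convention is necessary. For instance, let $\Theta=(-1,1)\cup(2,3)$ and $L(\theta)=-\theta^2/2+\eta\mathbf 1(\theta>2)$ with $\eta$ standard normal. Then $(ED_1)$ holds with arbitrarily small $\omega(\mathtt r)$ but gives no control of the jump $\eta$.

## 3. Local inference

### 3.1. Local quadratic bracketing

For $\epsilon=(\delta,\varrho)$, define
$$
D_\epsilon^2=(1-\delta)D_0^2-\varrho V_0^2,\qquad
\mathbb L_\epsilon(\theta,\theta^*)=(\theta-\theta^*)^\top\nabla L(\theta^*)-\tfrac12\|D_\epsilon(\theta-\theta^*)\|^2 .
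$$
The process $\mathbb L_{-\epsilon}$ is obtained by changing the signs of $\delta$ and $\varrho$. Put $\mathtt g_0=\nu_0\mathtt g$, and let $\mathbb Q=2p$ for $p\ge2$ and $\mathbb Q=2.7$ for $p=1$. For $\mathtt x>0$, the error level in the original theorem is
$$
\mathfrak z_0(\mathtt x,\mathbb Q)=
\begin{cases}
(1+\sqrt{\mathtt x+\mathbb Q})^2, & \text{if }1+\sqrt{\mathtt x+\mathbb Q}\le\mathtt g_0,\\[2pt]
1+\{2\mathtt g_0^{-1}(\mathtt x+\mathbb Q)+\mathtt g_0\}^2, & \text{otherwise.}
\end{cases}
$$
Our argument gives the smaller level $s^2$, where
$$
\mathtt y=\mathtt x+2p+2,\qquad s=\max\{\sqrt{\mathtt y},\ \mathtt y/\mathtt g_0\}. \tag{3.1}
$$

**Theorem 3.1.** *Let $(ED_1)$ and $(\mathcal L_0)$ hold on the convex set $\Theta_0(\mathtt r)$. Let $\delta\ge\delta(\mathtt r)$ and $\varrho\ge3\nu_0\omega(\mathtt r)$ satisfy $D_\epsilon^2\ge0$. Then there is a random variable $\diamondsuit\ge0$ such that*
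$$
\mathbb L_{-\epsilon}(\theta,\theta^*)-\diamondsuit\le L(\theta,\theta^*)\le\mathbb L_\epsilon(\theta,\theta^*)+\diamondsuit,\qquad\theta\in\Theta_0(\mathtt r), \tag{3.2}
$$
*and, for every $\mathtt x>0$,*
$$
\mathbb P\{\varrho^{-1}\diamondsuit\ge\mathfrak z_0(\mathtt x,\mathbb Q)\}\le\mathbb P\{\varrho^{-1}\diamondsuit>s^2\}\le e^{-\mathtt x}. \tag{3.3}
$$

**Remark 3.1.** The variable $\diamondsuit$ constructed below is the larger of Spokoiny's upper and lower errors. Thus (3.3) controls both on one event. His restriction $\mathtt g_0\ge3$ is not needed.

### 3.2. A bound for a smooth random field

Write $|S|$ for the volume of a set $S$, $B$ for the closed unit ball, and $R(u)=\max\{1,\|u\|\}$.

**Proposition 3.2.** *Let $K\subseteq\mathbb R^p$ be convex with $0\in K$, and let $f$ be a random differentiable function on $K$ with $f(0)=0$. Suppose that $\mathtt x>0$, $\mathtt y\ge\mathtt x+2p+2$ and*
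$$
\mathbb E\exp\{a^\top\nabla f(v)\}\le e^{\mathtt y/2},\qquad v\in K,\ a\in B. \tag{3.4}
$$
*Then, with probability at least $1-e^{-\mathtt x}$, for all $u\in K$,*
$$
|f(u)|\le\mathtt y\,R(u)\big\{3+\tfrac54\log R(u)\big\}\le3\mathtt y\big(1+\|u\|^2/2\big). \tag{3.5}
$$

*Proof.* Passing to the linear span of $K$ can only reduce $p$, so we may assume that $A=K\cap B$ has positive volume. With the convention $0/0=0$, define
$$
h(v)=\max\Big\{\frac{|f(v)|}{\|v\|},\ \frac{\|\nabla f(v)\|}{2}\Big\},\qquad
W=\frac1{|A|}\int_K e^{h(v)}R(v)^{-2p}\,dv .
$$
We first bound $W$ in probability and then show that $W$ controls $f$ everywhere.

*Step 1: the size of $W$.* Fix $v\in K\setminus\{0\}$. Almost surely $f(v)=\int_0^1v^\top\nabla f(tv)\,dt$, so Jensen's inequality and (3.4) give $\mathbb E e^{\pm f(v)/\|v\|}\le e^{\mathtt y/2}$.

For a vector $\xi\neq0$, the ball with center $\xi/(2\|\xi\|)$ and radius $1/2$ lies in $B$, and the function $a\mapsto a^\top\xi$ has mean $\|\xi\|/2$ on it. By Jensen's inequality,
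$$
e^{\|\xi\|/2}\le\frac{2^p}{|B|}\int_Be^{a^\top\xi}\,da ,
$$
which also holds for $\xi=0$. Taking $\xi=\nabla f(v)$ and using (3.4) again, we get
$$
\mathbb Ee^{h(v)}\le(2+2^p)e^{\mathtt y/2}\le2^{p+1}e^{\mathtt y/2}.
$$
Convexity gives $K\cap cB\subseteq cA$ for $c\ge1$. Therefore
$$
\int_KR(v)^{-2p}\,dv=\int_0^1\big|K\cap t^{-1/(2p)}B\big|\,dt\le|A|\int_0^1t^{-1/2}\,dt=2|A| .
$$
Hence $\mathbb EW\le2^{p+2}e^{\mathtt y/2}$. By Markov's inequality, with probability at least $1-e^{-\mathtt x}$,
$$
\log W\le\mathtt x+\mathtt y/2+(p+2)\log2. \tag{3.6}
$$

*Step 2: averaging along segments.* This step is deterministic. Fix $u\in K$ and write $R=R(u)$. For $z\in A$ and $0<t\le1$, put $v_t=(1-t)u+tz$. As $z$ runs through $A$, the point $v_t$ runs through a subset of $K\cap RB$ of volume $t^p|A|$. Jensen's inequality yields
$$
\frac1{|A|}\int_Ah(v_t)\,dz\le\log\Big(\frac1{t^p|A|}\int_{K\cap RB}e^{h(v)}\,dv\Big)\le\log(WR^{2p})+p\log\frac1t. \tag{3.7}
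$$
Let $\tau=1/16$. Since $\|v_\tau\|\le R$ and $\|z-u\|\le2R$,
$$
|f(u)|\le|f(v_\tau)|+\|z-u\|\int_0^\tau\|\nabla f(v_t)\|\,dt\le R\,h(v_\tau)+4R\int_0^\tau h(v_t)\,dt. \tag{3.8}
$$
Average over $z\in A$, insert (3.7), and use $\int_0^\tau\log(1/t)\,dt=\tau\log(1/\tau)+\tau$. This gives
$$
|f(u)|\le\tfrac54R\,\big\{\log W+p\log16+p/5+2p\log R\big\}. \tag{3.9}
$$

*Step 3: the constants.* We have $\log4<2$, $\log32+1/5<3.8$ and $p\le\mathtt y/2$. On the event (3.6), the expression in braces in (3.9) is therefore at most
$$
(\mathtt x+2+2p)+\mathtt y/2+1.8p+2p\log R\le\mathtt y\,(2.4+\log R).
$$
This proves the first inequality in (3.5). The second is immediate if $\|u\|\le1$. If $R=\|u\|>1$, it follows from $\tfrac54\log R\le 5R/(4e)\le R/2$ and $3R\le3+R^2$. $\square$

**Remark 3.2.** In this proof, integrability of $\log(1/t)$ at zero does the work of chaining. The weight $R(v)^{-2p}$ does the work of slicing, at the cost of the term $2p\log R$, which the quadratic drift absorbs.

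**Remark 3.3.** Continuity of the gradient is not required. A function differentiable at every point of a compact interval is the integral of its derivative whenever that derivative is integrable [Rudin (1987), Theorem 7.21]. In Step 1, integrability holds almost surely by (3.4) and Fubini's theorem. Inequality (3.8) is trivial if its integrals are infinite.

When $K$ has interior points, the proof also covers locally Lipschitz paths, as in median regression, with (3.4) imposed on a measurable version of the gradient. The two integrations along segments are then valid for almost every $v$ and almost every $z$, by the theorems of Rademacher and Fubini, and this is all that is used.

### 3.3. Proof of Theorem 3.1

Define
$$
\chi(\theta)=\zeta(\theta)-\zeta(\theta^*)-(\theta-\theta^*)^\top\nabla\zeta(\theta^*),\qquad
\diamondsuit=\sup_{\theta\in\Theta_0(\mathtt r)}\Big\{|\chi(\theta)|-\frac\varrho2\|V_0(\theta-\theta^*)\|^2\Big\}.
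$$
Since
$$
L(\theta,\theta^*)=\mathbb EL(\theta,\theta^*)+(\theta-\theta^*)^\top\nabla L(\theta^*)+\chi(\theta),
$$
condition $(\mathcal L_0)$ gives (3.2).

Take $\mathtt y$ and $s$ from (3.1), and let $\mu=\mathtt y/s=\min\{\sqrt{\mathtt y},\mathtt g_0\}$. Rescale by
$$
u=s^{-1}V_0(\theta-\theta^*),\qquad f(u)=\frac{\mu\,\chi(\theta)}{\nu_0\,\omega(\mathtt r)\,s},
$$
and let $K$ be the image of $\Theta_0(\mathtt r)$. For $0\ne a\in B$, apply $(ED_1)$ with $\gamma=V_0^{-1}a$ and $\lambda=\mu\|a\|/\nu_0\le\mathtt g$. It gives
$$
\log\mathbb E\exp\{a^\top\nabla f(u)\}\le\mu^2/2\le\mathtt y/2 .
$$
By Proposition 3.2, with probability at least $1-e^{-\mathtt x}$,
$$
|\chi(\theta)|\le3\nu_0\,\omega(\mathtt r)\big\{s^2+\tfrac12\|V_0(\theta-\theta^*)\|^2\big\},\qquad\theta\in\Theta_0(\mathtt r).
$$
As $\varrho\ge3\nu_0\omega(\mathtt r)$, on this event $\diamondsuit\le\varrho s^2$.

It remains to check that $s^2<\mathfrak z_0$. If $1+\sqrt{\mathtt x+\mathbb Q}\le\mathtt g_0$, then
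$$
\mathtt y\le\mathtt x+\mathbb Q+2<(1+\sqrt{\mathtt x+\mathbb Q})^2\le\mathtt g_0^2,
$$
so $s^2=\mathtt y<\mathfrak z_0$. Otherwise, use $s\le\mathtt y/\mathtt g_0+\mathtt g_0$ and $\mathtt y\le2(\mathtt x+\mathbb Q)$. $\square$

## 4. Concentration of the quasi-MLE

To apply the local result, one needs $\tilde\theta$ to lie in a set $\Theta_0(\mathtt r_0)$ with high probability. Proposition 3.2 allows an unbounded $K$, so it provides this as well.

**Corollary 4.1.** *Let $\Theta$ be convex, and suppose that for all $\theta\in\Theta$, $\gamma\ne0$ and $|\lambda|\le\mathtt g$,*
$$
\log\mathbb E\exp\Big\{\lambda\frac{\gamma^\top\nabla\zeta(\theta)}{\|V_0\gamma\|}\Big\}\le\frac{\nu_0^2\lambda^2}2. \tag{4.1}
$$
*Suppose also that $-\mathbb EL(\theta,\theta^*)\ge\mathtt b\|V_0(\theta-\theta^*)\|^2$ outside $\Theta_0(\mathtt r_0)$. If $\mathtt b\,\mathtt r_0>3\nu_0s$ with $s$ from (3.1), then*
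$$
\mathbb P\{\tilde\theta\notin\Theta_0(\mathtt r_0)\}\le e^{-\mathtt x}.
$$

*Proof.* Put $u=\mathtt r_0^{-1}V_0(\theta-\theta^*)$ and $f(u)=\mu\{\zeta(\theta)-\zeta(\theta^*)\}/(\nu_0\mathtt r_0)$, with $\mu=\mathtt y/s$. Condition (3.4) follows as in Section 3.3. Since $\log R\le R-1$, the first bound in (3.5) gives $|f(u)|\le3\mathtt y\|u\|^2$ for $\|u\|\ge1$. Thus, with probability at least $1-e^{-\mathtt x}$,
$$
L(\theta,\theta^*)\le\big(3\nu_0s/\mathtt r_0-\mathtt b\big)\|V_0(\theta-\theta^*)\|^2<0,\qquad\theta\notin\Theta_0(\mathtt r_0).
$$
No such $\theta$ can maximize $L$. $\square$

**Remark 4.1.** When $1+\sqrt{\mathtt x+\mathbb Q}\le\mathtt g_0$, the corollary applies under the radius condition $\mathtt b\,\mathtt r_0\ge6\nu_0\sqrt{\mathtt x+\mathbb Q}$ of Spokoiny (2012), Theorem 4.2. The moment requirement printed there is different, namely $1+\sqrt{\mathtt x+\mathbb Q}\le3\nu_0^2\mathtt g/\mathtt b$, and it is not sufficient for small $\mathtt b$.

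To see this, let $p=1$, $V_0=1$, $T=25\sqrt{\mathtt x+\mathbb Q}$ and $L(\theta)=\eta\theta-\mathtt b\theta^2$. Here $\eta=\pm T$ with probability $1/(2T^2)$ each, and $\eta=0$ otherwise. Then (4.1) holds with $\nu_0=2$ and $\mathtt g=1/T$. Both printed requirements hold for $\mathtt r_0=12\sqrt{\mathtt x+\mathbb Q}/\mathtt b$ and small $\mathtt b$. However, $\tilde\theta=\eta/(2\mathtt b)$ leaves $\Theta_0(\mathtt r_0)$ with probability $T^{-2}$, which exceeds $e^{-\mathtt x}$ for large $\mathtt x$.
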